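\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newtheorem{intro}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\af}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\su}{\mathcal{SU}_C(r,\Lambda)}
\newcommand{\Kb}{\overline{K}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\newenvironment{proof}[1][Proof]{\par\noindent\textit{#1:} }{\hfill$\square$\par\medskip}

\begin{document}

\begin{center}
\LARGE{Uniformly rational moduli spaces\\ of vector bundles on a curve}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

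\begin{abstract}
\noindent Let $C$ be a smooth complex projective curve of genus at least 2 and $\su$ the moduli space of stable bundles of rank $r$ whose determinant $\Lambda$ has degree prime to $r$. This variety is rational, and Gromov's question on uniform rationality asks whether \emph{each} of its points has a Zariski neighbourhood isomorphic to an open subset of affine space. We prove that this holds, for every curve, if $\deg\Lambda\equiv\pm1 \bmod r$ and $r+1$ is a prime power. This settles all coprime cases in ranks 2, 3, 4 and 6. The charts are classifying maps for corank one subbundles of a general bundle of rank $r+1$. To show that no stable bundle escapes them we use the Severi--Brauer varieties attached to the generic bundle of slope $g-1$.
\end{abstract}

\section*{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\geq 2$, with canonical bundle $\omega$. Fix an integer $r\geq 2$ and a line bundle $\Lambda$ of degree prime to $r$. The stable bundles of rank $r$ and determinant $\Lambda$ form a smooth projective variety $\su$ of dimension $(r^2-1)(g-1)$. Newstead \cite{New} proved its rationality in many cases, including $\deg\Lambda\equiv\pm1\bmod r$, and King and Schofield \cite{KS} proved it in general.

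A variety is \emph{uniformly rational} if it is covered by Zariski open sets isomorphic to open subsets of affine space. Gromov asked in \cite[\S 3.5]{Gro} whether smooth rational varieties have this property. Bogomolov and B\"ohning \cite{BB} verified it for several classes of varieties, among them the smooth intersections of two quadrics in $\pr^5$. This covers $\su$ for $g=r=2$, and we know of no other case treated in the literature. Our main result is the following.

\begin{intro}\label{main}
If $\deg\Lambda\equiv\pm1\bmod r$ and $r+1$ is a prime power, then $\su$ is uniformly rational. More precisely, every finite subset of $\su$ lies in an open set isomorphic to an open subset of affine space.

In particular, for $r=2,3,4,6$ this holds for every $\Lambda$ of degree prime to $r$.
\end{intro}

The known birational parametrizations compare a bundle $E$ with an auxiliary bundle $H$. They need $\Hom(E,H)$ to have the expected dimension and to contain a map of maximal rank. This is known when both bundles are general, by work of Hirschowitz and of Russo and Teixidor i Bigas \cite{RT}. For Theorem \ref{main} the bundle $E$ has to be arbitrary. Raynaud's examples \cite{Ray} show that the expected dimension can then fail for every $H$ of a given rank. The vanishing theorems of Popa and Roth \cite{PR} apply to all $E$, but with auxiliary bundles whose rank is of order $r^2/4$. Here we need the rank to be exactly $r+1$.

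After twisting and dualizing we may assume $\deg\Lambda=-1$. In Section 1 we attach a classifying map to each bundle of rank $r+1$, following \cite{KS}, and describe its fibers. We also show that for $r\geq3$ the more familiar charts given by extension spaces do not cover $\su$. In Section 2 we study the maps from $E$ to the generic bundle of slope $g-1$. The outcome, which needs no hypothesis on $r$, is the following.

\begin{intro}\label{van}
Let $E$ be any stable bundle of rank $r$ and degree $-1$, and $V$ a general bundle of rank $r+1$ and slope $g-1$. Then $\Ext^1(E,V)=0$ and a general map $E\to V$ is injective.
\end{intro}

In Section 3 we cut $\Hom(E,V)$ down to a line by an elementary modification of $V$. Karpenko's incompressibility theorem guarantees that the surviving map is still injective.

\begin{intro}\label{one}
Suppose that $r+1$ is a prime power. Let $E$ be any stable bundle of rank $r$ and degree $-1$, and $H$ a general bundle of rank $r+1$ and degree $(r+1)(g-1)-1$. Then $\Hom(E,H)$ has dimension one, and its nonzero elements embed $E$ as a subbundle of $H$.
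\end{intro}

Theorem \ref{main} follows at once. We do not settle the remaining pairs $(r,\deg\Lambda)$. When $\deg\Lambda\equiv\pm1\bmod r$ and $r+1$ is not a prime power, our method only shows that $\su\times\af^r$ is uniformly rational.

\section{The classifying map}

\subsection{Preliminaries on bundles of degree $-1$}

From now on $\deg\Lambda=-1$, and we write
$$M=\su,\qquad n=r+1.$$
A bundle $E$ of degree $-1$ is stable if and only if all its nonzero subsheaves have negative degree. Since rank and degree are coprime, there is a universal bundle $\mathcal{E}$ on $C\times M$.

We write $\hom$ for $\dim\Hom$ and $\chi(A,B)=\hom(A,B)-\dim\Ext^1(A,B)$. A map is \emph{injective} if it is so as a map of sheaves, and a \emph{subbundle} is a subsheaf with locally free quotient. The stack of bundles of given rank and degree is irreducible and its stable locus is dense. Hence an open condition satisfied by one bundle is satisfied by the general stable bundle of the same rank and degree.

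If $V$ has rank $n$ and slope $g-1$, the Riemann--Roch theorem gives
\begin{equation}\label{rr}
\chi(G,V)=-n\deg G
\end{equation}
for every bundle $G$. Thus $\chi(E,V)=n$ for $E\in M$. Lowering the degree by one, we get
\begin{equation}\label{rr1}
\chi(E,H)=1\qquad\text{if $H$ has rank $n$ and degree $n(g-1)-1$.}
\end{equation}

Fix $E\in M$ and $\delta\geq0$. For $N\in\Pic^\delta(C)$ we have $\Hom(N,E)=0$, so the spaces $\Ext^1(N,E)$ form a vector bundle $W_\delta$ over $\Pic^\delta(C)$. A point $e\in W_\delta$ determines an extension
$$0\lra E\lra H_e\lra N\lra 0.$$
The next lemma allows us to replace injective maps by embeddings of subbundles.

\begin{lem}\label{sat}
Let $k\supset\CC$ be an algebraically closed field. Let $H$ be a bundle of rank $n$ and degree $\delta-1$ on $C_k$ which receives an injective map from $E_k$. Then
$$\hom(E,H_e)\leq\hom(E_k,H)$$
for general $e\in W_\delta(\CC)$.
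\end{lem}

\begin{proof}
The inequality defines an open subset of $W_\delta$, so it is enough to find a $k$-point in it.

The cokernel $Q$ of $E_k\to H$ has the form $N_0\oplus\bigoplus_i\OO_{D_i}$, with $N_0$ a line bundle and $D_i$ effective divisors. Let the $D_i$ vary, together with the class of an extension of $\bigoplus_i\OO_{D_i}$ by $N_0$. This gives a flat family $\mathcal{Q}$ over an integral affine base $T$, with one fiber equal to $Q$. Its general fiber is a line bundle, since there the $D_i$ are reduced and disjoint and the extension splits at none of their points.

As $C$ is a curve, the formation of $\Ext^1$ commutes with base change. So the class of $H$ in $\Ext^1(Q,E_k)$ lifts to an extension of $\mathcal{Q}$ by $E_T$. The middle term is flat over $T$, and the claim follows from semicontinuity.
\end{proof}

\subsection{The fibers of the classifying map}

Let $H$ be a bundle of rank $n$ and put $N=\det H\otimes\Lambda^{-1}$. The kernel $E_\pi$ of a surjection $\pi:H\to N$ has determinant $\Lambda$. Let
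$$P_H\subset\pr\Hom(H,N)$$
be the open set of surjections for which $E_\pi$ is stable and $\Ext^1(E_\pi,H)=0$. We obtain a classifying map
\begin{eqnarray*}
\varphi_H:P_H & \lra & M,\\
\pi & \mapsto & E_\pi.
\end{eqnarray*}
Its image $M_H$ consists of the $E\in M$ which satisfy $\Ext^1(E,H)=0$ and embed in $H$ as subbundles. When $\Ext^1(E,H)=0$, every map $E\to H$ extends to nearby pairs of bundles. Hence the condition $E\in M_H$ is open in the pair $(E,H)$. Moreover the spaces $\Hom(E,H)$ are the fibers of a vector bundle $\mathcal{X}$ on $M_H$, the direct image of $\mathcal{E}^*\otimes H$.

The fibers of $\varphi_H$ are open sets in projective spaces of homomorphisms. The analogous description for extensions of line bundles is used in \cite[\S 1.2]{Bol}.

\begin{prop}\label{chart}
If $M_H$ is not empty, then $\varphi_H$ identifies $P_H$ with an open subset of the projective bundle $\pr\mathcal{X}$ that meets every fiber. In particular, if $\deg H=n(g-1)-1$, then $\varphi_H:P_H\to M_H$ is an isomorphism.
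\end{prop}

\begin{proof}
The family of kernels over $P_H$ is the pull-back of $\mathcal{E}$, up to a twist by a line bundle on $P_H$. Its inclusion in $H$ therefore lifts $\varphi_H$ to a morphism $P_H\to\pr\mathcal{X}$. This morphism takes values in the open set $P'$ of maps which are injective on every fiber.

A map in $P'$ has cokernel isomorphic to $N$, so it comes from a surjection $\pi$, unique up to a scalar. Thus $P_H\to P'$ is a bijective morphism of smooth irreducible complex varieties, hence an isomorphism. The last assertion follows from (\ref{rr1}).
\end{proof}

One could also try to cover $M$ by the extension spaces $\pr\Ext^1(N,F)$, where $F$ has rank $r-1$ and degree $(r-1)(1-g)-1$, so that $\chi(F,E)=1$. The corresponding chart consists of the bundles $E$ which contain $F$ as a subbundle and satisfy $\hom(F,E)=1$. The following observation explains why we work in rank $r+1$ instead.

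\begin{prop}
If $r\geq3$, some $E\in M$ lies in none of these charts.
\end{prop}

\begin{proof}
Let $A$ be stable of rank $r-2$ and degree $-1$. Then $h^1(A)=1+(r-2)(g-1)\geq2$, and two independent classes in $H^1(A)$ define an extension
$$0\lra A\lra E\lra\OO_C^{\oplus2}\lra0.$$
A nonzero subsheaf of $E$ of nonnegative degree would meet $A$ trivially and map isomorphically onto a direct summand of $\OO_C^{\oplus2}$. This contradicts the independence of the two classes, so $E$ is stable. Twisting by a line bundle of degree 0 does not affect the statement, so we need not keep track of $\det E$.

Suppose that $F\subset E$ is a subbundle as above with $\hom(F,E)=1$. Then $\Ext^1(F,E)=0$, hence $\Ext^1(F,\OO_C)=0$ and $\hom(F,\OO_C)=\chi(F,\OO_C)=1$. Some nonzero map $E\to\OO_C$ must therefore vanish on $F$. This is impossible, because $E/F$ is a line bundle of degree $(r-1)(g-1)>0$.
\end{proof}

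\section{The generic bundle of slope $g-1$}

\subsection{Severi--Brauer varieties}

Let $U$ be the moduli space of stable bundles of rank $n$ and degree $n(g-1)$. Let $K$ be its function field and $\Kb$ an algebraic closure. Throughout this section $V$ is the bundle on $C_{\Kb}$ given by the geometric generic point of $U$. We fix $E\in M$, keep the same name for its base change to $\Kb$, and put
$$X=\Hom(E,V).$$
By (\ref{rr}) we have $\dim X\geq n$.

For every $\sigma\in\mathrm{Gal}(\Kb/K)$ there is an isomorphism $\sigma^*V\cong V$, unique up to a scalar. The obstruction to choosing these isomorphisms compatibly is a class $\alpha\in\mathrm{Br}(K)$. Let $p\in C(\CC)$. The Galois group acts semilinearly on the projective spaces $\pr(X)$, $\pr(V_p)$ and $\pr(V_p^*)$, which therefore descend to Severi--Brauer varieties over $K$ of class $\pm\alpha$. On the other hand the fiber $E_p$ is defined over $\CC$, so it descends as a vector space.

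The following fact is well known, see \cite[\S5]{DN} and \cite{Hof}. We recall the short argument.

\begin{lem}\label{period}
The period and the index of $\alpha$ are equal to $n$.
\end{lem}

\begin{proof}
The index divides $\dim V_p=n$. If $w\alpha=0$, a dense open subset of the moduli stack carries a line bundle on which the homotheties of the bundles act with weight $w$. The stack of all bundles of rank $n$ and degree $n(g-1)$ is smooth and irreducible. So this line bundle extends, with the same weight, to an open substack containing $L^{\oplus n}$, where $L\in\Pic^{g-1}(C)$. The group $\mathrm{Aut}(L^{\oplus n})=GL_n$ acts on the fiber by a power of the determinant, hence $n$ divides $w$.
\end{proof}

We use two standard properties of a Severi--Brauer variety $P$ whose class has period and index $n$ (see \cite[Chapter 5]{GS}).
\begin{itemize}
\item[(a)] If $P_{\Kb}=\pr(Y)$ and $\pr(Y')$ is a Galois invariant linear subspace, then $n$ divides $\dim Y'$.
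\item[(b)] The degree of any line bundle on $P$ is divisible by $n$.
\end{itemize}
The idea of extracting divisibility of ranks from a generic division algebra also underlies the regularity lemma of \cite{IQS} for spaces of matrices.

Let $I\subset E$ be the common kernel of all the elements of $X$, that is, the kernel of the evaluation map $E\to V\otimes X^*$. The quotient
$$G=E/I$$
is a nonzero vector bundle on $C_{\Kb}$, and $\Hom(G,V)=X$. The subbundle $I$ is Galois invariant.

\begin{lem}\label{inj}
A general $\psi\in X$ induces an injective map $G\to V$.
\end{lem}

\begin{proof}
For all but finitely many points $p$, the fiber $I_p$ is the common kernel of the maps $\psi_p:E_p\to V_p$. Choose such a $p$ in $C(\CC)$, and let $\rho$ be the rank of $\psi_p$ for general $\psi$. The rational map
$$\kappa:\pr(X)\dashrightarrow\mathrm{Gr}(r-\rho,E_p),\qquad\psi\mapsto\ker\psi_p$$
is Galois equivariant, and the Pl\"ucker line bundle of the target is defined over $K$. By (b), its pull-back has degree divisible by $n$.

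On the other hand the Pl\"ucker coordinates of $\kappa$ are given by $\rho\times\rho$ minors of $\psi_p$, so this degree lies between $0$ and $\rho\leq r<n$. It is therefore zero and $\kappa$ is constant. Its value is killed by the general $\psi_p$, hence by all of them, so it equals $I_p$. Thus the general $\psi$ is injective on $G_p$, and a fortiori on $G$.
\end{proof}

\subsection{The vanishing theorem}

A priori the quotient $G$ moves with $V$. The next lemma says that, to first order, it stays constant along any deformation of $V$ to which a single injective map $G\to V$ extends. For $\psi\in X$ we denote by
$$\psi^*:\Ext^1(V,V)\lra\Ext^1(G,V)$$
the map induced by $\psi:G\to V$.

\begin{lem}\label{defo}
Let $\psi,\psi'\in X$, with $\psi$ injective on $G$. Then $\ker\psi^*\subset\ker\psi'^*$.
\end{lem}

\begin{proof}
Choose an irreducible variety $S$, \'etale over $U$, which carries a universal family $\mathcal{V}$. Lift the geometric generic point of $U$ to a point $s\in S(\Kb)$; it lies in every nonempty open subset of $S$. After shrinking $S$ we may assume that:
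\begin{itemize}
\item the direct image $\mathcal{Y}$ of $E^*\otimes\mathcal{V}$ is locally free and commutes with base change;
\item the cokernel of the evaluation map $E_S\to\mathcal{V}\otimes\mathcal{Y}^*$ is flat over $S$.
\end{itemize}
The image $\mathcal{G}$ of the evaluation map is then flat over $S$ and commutes with base change. Its fiber at $s$ is $G$.

Let $v\in\Ext^1(V,V)$, and let $V_\eps$ be the corresponding deformation of $V$ over $\Kb[\eps]$, where $\eps^2=0$. Write $E[\eps]$ and $G[\eps]$ for the trivial deformations. Since $S\to U$ is \'etale, $V_\eps$ is induced by a $\Kb[\eps]$-point of $S$ extending $s$. Pulling back $\mathcal{Y}$ and $\mathcal{G}$ to this point, we find:
\begin{itemize}
\item[(i)] every element of $X$ lifts to a map $E[\eps]\to V_\eps$;
\item[(ii)] all maps $E[\eps]\to V_\eps$ factor through one quotient $E[\eps]\to G_\eps$, which is a flat deformation of $E\to G$.
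\end{itemize}

The class $\psi^*v$ is the obstruction to lifting $\psi$ to a map $G[\eps]\to V_\eps$. Suppose that it vanishes, and let $\psi_\eps$ be a lift. It is injective because $\psi$ is. By (ii) the composition $E[\eps]\to G[\eps]\to V_\eps$ factors through $G_\eps$, and by injectivity so does $E[\eps]\to G[\eps]$. The resulting map $G_\eps\to G[\eps]$ is a morphism of flat deformations of $G$, hence an isomorphism.

Now (i) and (ii) show that $\psi'$ lifts to a map $G[\eps]\to V_\eps$. This means that $\psi'^*v=0$.
\end{proof}

\begin{prop}\label{ext}
We have $\Ext^1(G,V)=0$.
\end{prop}

\begin{proof}
By Serre duality we must show that $\Theta=\Hom(V\otimes\omega^{-1},G)$ is zero. The transpose of $\psi^*$ is
$$\Theta\lra\Hom(V\otimes\omega^{-1},V),\qquad\theta\mapsto\psi\circ\theta.$$
By Lemma \ref{inj} we can fix $\psi\in X$ which is injective on $G$. Transposing Lemma \ref{defo}, we get
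$$\psi'\circ\Theta\subset\psi\circ\Theta\qquad\text{for all }\psi'\in X.$$
Let $G_1\subset G$ be the sum of the images of the elements of $\Theta$. The inclusion above gives $\psi'(G_1)\subset\psi(G_1)$, so
$$V_1:=\sum_{\psi'\in X}\psi'(G_1)=\psi(G_1).$$
The first expression shows that $V_1\subset V$ is preserved by the isomorphisms $\sigma^*V\cong V$. The second shows that it has the same rank as $G_1$, which is at most $r<n$.

For general $p\in C(\CC)$, the image of $V_1$ in $V_p$ has dimension equal to this rank and defines a Galois invariant subspace of $\pr(V_p)$. By (a) the rank is zero. Hence $G_1=0$ and $\Theta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{van}]
By Proposition \ref{ext} and (\ref{rr}),
$$-n\deg G=\hom(G,V)=\dim X>0.$$
Hence $\deg I=-1-\deg G\geq0$, and the stability of $E$ forces $I=0$. So $G=E$, and Proposition \ref{ext} and Lemma \ref{inj} give the two assertions for the geometric generic bundle $V$. Together they define an open subset of $U$, which is therefore not empty.
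\end{proof}

\section{Uniform rationality}

\subsection{A Cremona transformation}

We keep the notation of Section 2. We now know that $\dim X=n$. Choose $p\in C(\CC)$ such that $\psi_p:E_p\to V_p$ is injective for general $\psi\in X$. The image of such a $\psi_p$ is a hyperplane, so we obtain a Galois equivariant rational map
\begin{eqnarray*}
f:\pr(X) & \dashrightarrow & \pr(V_p^*),\\
\psi & \mapsto & \psi_p(E_p)^\perp,
\end{eqnarray*}
between two projective spaces of dimension $r$. To control it we use the following theorem of Karpenko (\cite[Theorem 2.1]{Kar}, see also \cite[\S11]{BR}).

\begin{thm}\label{karp}
Let $P$ be the Severi--Brauer variety of a central division algebra of prime power degree over a field $K$. Then every rational map $P\dashrightarrow P$ defined over $K$ is dominant.
\end{thm}

\begin{prop}\label{crem}
Suppose that $n$ is a prime power. Then $f$ is dominant. For general $\psi\in X$ and $\xi=f(\psi)$, the space
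$$X_\xi=\{\psi'\in X\mid\xi\circ\psi'_p=0\}$$
is spanned by $\psi$.
\end{prop}

\begin{proof}
Let $P$ and $P'$ be the $K$-forms of $\pr(X)$ and $\pr(V_p^*)$. The variety $P$ has dimension $n-1$ and index $n$ by Lemma \ref{period}, so it belongs to a division algebra of degree $n$.

Let $\Sigma\subset P'$ be the closure of the image of $f$. Since $P'$ has a point over the field $K(\Sigma)$, this field splits $\alpha$. So $P$ also has a point over $K(\Sigma)$, that is, there is a rational map $\Sigma\dashrightarrow P$. The composition $P\dashrightarrow\Sigma\dashrightarrow P$ is dominant by Theorem \ref{karp}. Hence $\dim\Sigma=r$, and $f$ is dominant and generically finite.

Every $\psi'\in X_\xi$ with $\psi'_p$ injective satisfies $f(\psi')=\xi$. So the fiber of $f$ through $\psi$ contains a dense open subset of $\pr(X_\xi)$. For general $\psi$ this fiber is finite, and therefore $\dim X_\xi=1$.
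\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
Take $\psi$ and $\xi$ as in Proposition \ref{crem}. Let $H\subset V$ be the subsheaf of sections whose value at $p$ is killed by $\xi$. It is a bundle on $C_{\Kb}$ of rank $n$ and degree $n(g-1)-1$, and
$$\Hom(E,H)=X_\xi$$
is spanned by the injective map $\psi$.

Apply Lemma \ref{sat} with $\delta=n(g-1)$. We obtain a bundle $H_e$ on $C$, of the same rank and degree, which contains $E$ as a subbundle and satisfies $\hom(E,H_e)=1$. By (\ref{rr1}) we have $\Ext^1(E,H_e)=0$, so $E\in M_{H_e}$. This condition is open in the auxiliary bundle, hence it holds for the general one.
\end{proof}

\begin{rem}\rm
The hypothesis on $n$ is used only in Proposition \ref{crem}, and to remove it one would need more than the Brauer class. For instance, let $D=D_2\otimes D_3$ be a division algebra of degree 6, and replace $E_p$ by a 5-dimensional subspace of $D$ containing the quaternion algebra $D_2$. After splitting, $D$ acts on the space of $2\times3$ matrices, with $D_2$ acting on the left. If $\psi$ is a general matrix, every linear form vanishing on $D_2\psi$ is a tensor of rank one. So the analogue of $f$ takes values in the Segre threefold $\pr^1\times\pr^2\subset\pr^5$. We do not know whether such a configuration can arise from a stable bundle.
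\end{rem}

\subsection{Covering the moduli space}

\begin{proof}[Proof of Theorem \ref{main}]
Twisting by a line bundle and dualizing induce isomorphisms of moduli spaces, so we may assume $\deg\Lambda=-1$. Let $E_1,\dots,E_m\in M$. By Theorem \ref{one}, a general bundle $H$ of rank $n$ and degree $n(g-1)-1$ satisfies $E_i\in M_H$ for all $i$. By Proposition \ref{chart} the open set $M_H$ is isomorphic to an open subset of a projective space. Removing a hyperplane that avoids the $m$ points gives the required chart.

For $r=2,3,4,6$ the only units modulo $r$ are $\pm1$, and $r+1=3,4,5,7$ is a prime power.
\end{proof}

\begin{cor}
Under the hypotheses of Theorem \ref{main}, the following hold.
\begin{itemize}
\item[(1)] Given two $m$-tuples of distinct points of $\su$, there is an isomorphism between two Zariski open subsets of $\su$ which carries the first tuple to the second.
\item[(2)] The variety $\su$ is algebraically elliptic in the sense of Gromov. In particular it is an Oka manifold.
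\end{itemize}
\end{cor}

\begin{proof}
For (1), put all the points in one chart. The automorphism group of an affine space of dimension at least 2 is $m$-transitive for every $m$. For (2), every complete uniformly rational variety is elliptic by \cite{AKZ}, and elliptic manifolds satisfy the Oka principle by \cite{Gro}.
\end{proof}

\begin{cor}
For every $g\geq2$, the variety of $(g-2)$-planes on a smooth complete intersection of two quadrics in $\pr^{2g+1}$ is uniformly rational.
\end{cor}

\begin{proof}
By \cite{DR} it is isomorphic to $\mathcal{SU}_C(2,\Lambda)$, where $C$ is the associated hyperelliptic curve of genus $g$ and $\deg\Lambda$ is odd.
\end{proof}

Finally we record what Theorem \ref{van} gives in arbitrary rank.

\begin{cor}
For every $r\geq2$ and $\deg\Lambda\equiv\pm1\bmod r$, the variety $\su\times\af^r$ is uniformly rational.
\end{cor}

\begin{proof}
Let $E\in M$. By Theorem \ref{van}, Lemma \ref{sat} and (\ref{rr}), there is a bundle $V$ of rank $n$ and slope $g-1$ with $E\in M_V$. By Proposition \ref{chart}, an open subset of projective space embeds as an open subset of a Zariski locally trivial $\pr^r$-bundle over $M_V$, and it meets the fiber over $E$. Hence some point of $\{E\}\times\af^r$ has a neighbourhood of the required kind. Translations of $\af^r$ give one for every other point.
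\end{proof}

\end{document}
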